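\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A triangular recursion for singular steady solutions of the 2D Navier--Stokes equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lemari\'e-Rieusset's theorem on non-trivial steady Navier--Stokes flows in $H^{-1}(\mathbb{T}^2)\cap BMO^{-1}$. On an explicit set of frequencies, the equations become a triangular system, which is solved by substitution and controlled by one $\ell^1$ estimate.
\end{abstract}

\section*{Introduction}

This note deals with the steady Navier--Stokes system
\begin{equation}\label{steady}
\Delta\vec u-\mathbb{P}(\vec u\cdot\vec\nabla\vec u)=0,\qquad \mathrm{div}\,\vec u=0,
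\end{equation}
for a real distribution vector field $\vec u$ of mean zero on $\mathbb{T}^2=\mathbb{R}^2/2\pi\mathbb{Z}^2$.

Let $(\xi_1,\xi_2)^\perp=(-\xi_2,\xi_1)$, and let $\mathbb{Z}^2_+$ be the set of non-zero lattice points with argument in $(-\pi/2,\pi/2]$. For every $k\neq0$, it contains exactly one of $k$ and $-k$. The Leray projection and the Sobolev norms of mean-zero fields are given by
\[
\mathbb{P}(e^{\mathrm{i}k\cdot x}\vec v)=e^{\mathrm{i}k\cdot x}\,\frac{\vec v\cdot k^\perp}{|k|^2}\,k^\perp,
\qquad \|\vec u\|_{H^s}^2=\sum_{k\neq0}|k|^{2s}|\hat u(k)|^2 .
\]
The space $BMO^{-1}$ consists of the sums of first derivatives of $BMO$ functions \cite{KOC}. In particular, it contains the first derivatives of bounded functions.

For fields which are not square integrable, we use the definition of the non-linear term given by Lemari\'e-Rieusset \cite{LEM}.

\begin{definition}[Admissible vector fields]\label{adm}
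A distribution vector field
\[
\vec u=\sum_{k\in\mathbb{Z}^2_+}\vec u_k,\qquad \vec u_k=\rho_k\cos(k\cdot x+\theta_k)\,k^\perp,
\]
is called admissible when, for some $N$,
\[
\sum_{p\in\mathbb{Z}^2_+}\sum_{q\in\mathbb{Z}^2_+}\|\mathbb{P}(\vec u_p\cdot\vec\nabla\vec u_q)\|_{H^{-N}}<+\infty .
\]
In that case, $\mathbb{P}(\vec u\cdot\vec\nabla\vec u)$ denotes the sum of the terms $\mathbb{P}(\vec u_p\cdot\vec\nabla\vec u_q)$ in $H^{-N}$.
\end{definition}

Our aim is a simpler proof of the main theorem of \cite{LEM}.

\begin{theorem}[Lemari\'e-Rieusset]\label{main}
The system (\ref{steady}) has non-zero admissible solutions $\vec u$ of mean zero in $H^{-1}(\mathbb{T}^2)\cap BMO^{-1}$. They can be taken arbitrarily small in this space.
\end{theorem}

As in \cite{LEM}, we act on a frequency $k$ through two much higher frequencies whose sum is $k$. The difference is that we attach such a pair to \emph{every} $k\in\mathbb{Z}^2_+$ from the start, and prescribe one of its two amplitudes. The equation at frequency $k$ is then a formula for the other amplitude in terms of amplitudes already known. There are no approximate solutions, and so there are no errors to keep track of.

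Section 1 reviews earlier results and compares the proofs. Section 2 rewrites the problem in terms of Fourier coefficients, and Section 3 solves it; these two sections contain the whole proof. Section 4 is a remark on regularity and on the Cauchy problem.

\section{Steady solutions on the torus: known results and known proofs.}

None of the results quoted in this section is used in the proof.

\subsection*{Case $\vec u\in L^2(\mathbb{T}^d)$.}

On $\mathbb{T}^2$, a steady solution of mean zero vanishes if it lies in the Lorentz space $L^{2,1}$ \cite{LEM} or, more generally, in $L^2\cap B^{-1}_{\infty,1}$ \cite{CHE}. To our knowledge, the case of $L^2(\mathbb{T}^2)$ is open. Non-zero steady solutions in $L^2(\mathbb{T}^d)$ were obtained by Luo \cite{LUO} for $d\geq4$, and in a recent preprint of Zhao \cite{ZHA} for $d=3$. Both use convex integration, in the line of \cite{DEL,BUC}.

\subsection*{Case $\vec u\in H^{-1}(\mathbb{T}^2)\cap BMO^{-1}$.}

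The proof in \cite{LEM} is the closest to ours, and the most elementary one that we know of. Its $n$-th step adds two modes with a common amplitude in order to cancel one mode of the current error. The amplitude is a square root, and a phase has to be adjusted. This step creates $8n-1$ new error modes, in eleven families, which are computed and queued for later steps. The frequencies are chosen along the way, subject to several growth conditions. Admissibility comes from a separate study of lacunary and resonant series.

The use of lacunary resonant pairs, one for each low mode, is taken from \cite{LEM}. The idea of driving low modes by high ones in spaces of negative regularity appears earlier in the work of Christ \cite{CHRa,CHRb} on evolution problems; he relates it to Shnirelman's construction \cite{SHN}. Our contribution is the reduction to a triangular system. The recursion (\ref{rec}) below replaces the correction scheme, and the estimate (\ref{est}) gives both convergence and admissibility. Only two interaction coefficients are evaluated for each pair; all the others that occur are simply bounded by~$2$.

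\subsection*{Case $\vec u\in H^{-s}$ for all $s>0$.}

Ashkarian, Bhargava, Gismondi and Novack \cite{ASH} built steady solutions which belong to $L^{2-s}\cap H^{-s}(\mathbb{T}^2)$ for all $0<s<1$. Cheskidov and Hou \cite{CHE} reached all Besov spaces of negative regularity, in all dimensions $d\geq2$. These papers define the product through Littlewood--Paley blocks rather than single modes, and they use convex integration on the Navier--Stokes--Reynolds system. For $d\geq3$, Fujii \cite{FUJ} obtained steady solutions in critical Besov spaces from a profile built with Nash's geometric lemma and corrected by a fixed point argument. These works go further than Theorem \ref{main} in several directions, with much longer proofs.

\section{Admissible vector fields with an even stream function.}

Let $\vec e_k=\mathrm{i}e^{\mathrm{i}k\cdot x}k^\perp$. For $k\neq0$, let
\[
m(k,q)=\frac{(k\cdot q)(k^\perp\cdot q)}{|k|^4}.
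\]
This is the product of the coordinates of $q$ in the orthogonal basis $(k,k^\perp)$:
\begin{equation}\label{symbol}
m(k,sk+tk^\perp)=st,\qquad\text{hence}\qquad |m(k,q)|\leq2\ \text{ when }|q|\leq2|k|.
\end{equation}

\begin{proposition}\label{fourier}
Let $a:\mathbb{Z}^2\to\mathbb{R}$ be even and summable, with $a(0)=0$. Assume that
\begin{equation}\label{abs}
S=\sum_{k\neq0}\ \sum_{q\in\mathbb{Z}^2}|m(k,q)\,a(q)\,a(k-q)|<+\infty
\end{equation}
and that, for every $k\in\mathbb{Z}^2_+$,
\begin{equation}\label{eq}
a(k)=\sum_{q\in\mathbb{Z}^2}m(k,q)\,a(q)\,a(k-q).
\end{equation}
Then $\vec u=\sum_k a(k)\vec e_k$ is an admissible solution of (\ref{steady}), and
\[
\|\vec u\|_{H^{-1}}+\|\vec u\|_{BMO^{-1}}\leq C\|a\|_{\ell^1}.
\]
\end{proposition}

\begin{proof}
We have $\vec u=(-\partial_2\psi,\partial_1\psi)$, where $\psi=\sum_k a(k)e^{\mathrm{i}k\cdot x}$ is real and $\|\psi\|_\infty\leq\|a\|_{\ell^1}$. So $\vec u$ is real, divergence free and of mean zero, and the bound on the norms holds. The modes of Definition \ref{adm} are
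\[
\vec u_k=a(k)\vec e_k+a(-k)\vec e_{-k}=-2a(k)\sin(k\cdot x)\,k^\perp .
\]

Let $p+q=k$. Since $p^\perp\cdot q=k^\perp\cdot q$, we have $\vec e_p\cdot\vec\nabla\vec e_q=-(k^\perp\cdot q)\,\mathrm{i}e^{\mathrm{i}k\cdot x}q^\perp$. This vanishes if $k=0$. If $k\neq0$, then
\[
\mathbb{P}(\vec e_p\cdot\vec\nabla\vec e_q)=-\frac{(k^\perp\cdot q)(k\cdot q)}{|k|^2}\,\vec e_k=m(k,q)\,\Delta\vec e_k .
\]
As $\|\Delta\vec e_k\|_{H^{-3}}=1$, the sum in Definition \ref{adm} with $N=3$ is at most $S$, so $\vec u$ is admissible. By absolute convergence we may group the terms according to $k$:
\[
\mathbb{P}(\vec u\cdot\vec\nabla\vec u)=\sum_{k\neq0}\Big(\sum_q m(k,q)\,a(q)\,a(k-q)\Big)\Delta\vec e_k .
\]
Since $a$ is even and $m(-k,-q)=m(k,q)$, equation (\ref{eq}) holds for all $k\neq0$. The right-hand side is therefore $\Delta\vec u$.
\end{proof}

\section{2D steady solutions by recursion.}

We now prove Theorem \ref{main}. Fix an integer $M\geq9$. List all the points of $\mathbb{Z}^2_+$, without repetition, as $k_1,k_2,\dots$ with $|k_1|\leq|k_2|\leq\cdots$. For $n\geq1$, set
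\[
N_n=M^n,\qquad q_n=N_n(k_n+k_n^\perp),\qquad p_n=k_n-q_n,\qquad \Lambda_n=\{\pm p_n,\pm q_n\}.
\]
In the basis $(k_n,k_n^\perp)$, the coordinates of $q_n$ are $(N_n,N_n)$ and those of $p_n$ are $(1-N_n,-N_n)$. Thus $\Lambda_n$ has four elements, $p_n\cdot q_n<0$, and
\begin{equation}\label{size}
N_n|k_n|\leq|q|\leq2N_n|k_n|\qquad\text{for }q\in\Lambda_n .
\end{equation}
In particular, for $j>n$, every vector of $\Lambda_j$ is more than twice as long as every vector of $\Lambda_n$.

We take $a=0$ outside the sets $\Lambda_n$, and
\begin{equation}\label{ansatz}
a(\pm q_n)=\frac1{N_n},\qquad a(\pm p_n)=\frac{c_n}{2N_n-1},
\end{equation}
where the real numbers $c_n$ are the unknowns. Whatever their values, $a\neq0$.

\subsection*{The terms with $|q|>2|k|$.}

Consider a non-zero term of the sum in (\ref{eq}) with $k=k_n$ and $|q|>2|k_n|$, and put $p=k_n-q$. Then $\frac12|q|<|p|<\frac32|q|$, so $p$ and $q$ lie in the same set $\Lambda_j$. From $0<|p+q|<|q|$ we get $p\neq-q$ and $p\cdot q<0$. Hence $\{p,q\}=\pm\{p_j,q_j\}$, and $k_n=p+q=\pm k_j$. Both $k_n$ and $k_j$ are in $\mathbb{Z}^2_+$, so the sign is $+$ and $j=n$.

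Thus only $q=q_n$ and $q=p_n$ can contribute, and both do satisfy $|q|>2|k_n|$. By (\ref{symbol}), $m(k_n,q_n)=N_n^2$ and $m(k_n,p_n)=N_n(N_n-1)$. The two terms therefore have the same sign, and
\begin{equation}\label{far}
\sum_{|q|>2|k_n|}m(k_n,q)\,a(q)\,a(k_n-q)=\frac{N_n^2+N_n(N_n-1)}{N_n(2N_n-1)}\,c_n=c_n .
\end{equation}

\subsection*{The recursion.}

By (\ref{far}), the system (\ref{eq}) is exactly
\begin{equation}\label{rec}
c_n=a(k_n)-\sum_{|q|\leq2|k_n|}m(k_n,q)\,a(q)\,a(k_n-q),\qquad n\geq1 .
\end{equation}
The right-hand side involves only the values of $a$ on the disc $|q|\leq3|k_n|$. By (\ref{size}), this disc meets no $\Lambda_j$ with $j\geq n$, so these values depend only on $c_1,\dots,c_{n-1}$. We take (\ref{rec}) as the definition of $c_n$ (it starts with $c_1=0$). Then (\ref{eq}) holds for every $k\in\mathbb{Z}^2_+$.

\subsection*{The estimate.}

Let $\sigma=4\sum_{j\geq1}M^{-j}=4/(M-1)\leq\frac12$. Assume that $|c_j|\leq1$ for all $j<n$. Then $\sum_{|q|\leq3|k_n|}|a(q)|\leq\sigma$ by (\ref{ansatz}). Take absolute values in the first $n$ equations (\ref{rec}) and add them up. The coefficients satisfy $|m|\leq2$ by (\ref{symbol}), and each ordered pair $(q,k_j-q)$ occurs only once, since the $k_j$ are distinct. Hence
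\begin{equation}\label{est}
|c_1|+\dots+|c_n|\leq\sigma+2\sigma^2\leq1 .
\end{equation}
By induction, (\ref{est}) holds for every $n$, and $\|a\|_{\ell^1}\leq\sigma$.

In (\ref{abs}), the terms with $|q|\leq2|k|$ add up to at most $2\sigma^2$. The two terms in (\ref{far}) have the same sign, so the terms with $|q|>2|k|$ contribute $|c_n|$ for $k=k_n$, and as much for $k=-k_n$. Thus
\[
S\leq2\sigma^2+2\sum_{n\geq1}|c_n|\leq\frac52 .
\]

Proposition \ref{fourier} now gives a non-zero admissible solution $\vec u$ of (\ref{steady}), with
\[
\|\vec u\|_{H^{-1}}+\|\vec u\|_{BMO^{-1}}\leq\frac{4C}{M-1}.
\]
Since $M$ can be taken arbitrarily large, this completes the proof of Theorem~\ref{main}.\qed

\section{A remark on regularity and on the Cauchy problem.}

The solution of Section 3 is not in $L^2$, because $|\hat u(q_n)|=\sqrt2\,|k_n|$ for all $n$. It is nevertheless more regular than Theorem \ref{main} requires. The points $(1,0),\dots,(n,0)$ lie in $\mathbb{Z}^2_+$, so $|k_n|\leq n$. By (\ref{size}), (\ref{ansatz}) and (\ref{est}), we then have $|\hat u(q)|\leq2n$ and $|q|\geq M^n$ for $q\in\Lambda_n$. Therefore
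\[
\sum_{q\neq0}|q|^{-s}|\hat u(q)|\leq8\sum_{n\geq1}nM^{-ns}<+\infty\qquad\text{for every }s>0,
\]
and $\vec u\in H^{-s}\cap B^{-s}_{\infty,1}$ for every $s>0$. This is the range of negative exponents reached in \cite{ASH,CHE}, here for solutions in the sense of Definition \ref{adm}. We do not recover the $L^p$ integrability, $p<2$, proved in those papers.

The consequence drawn in \cite{LEM} for the Cauchy problem also carries over. Koch and Tataru \cite{KOC} proved that every divergence free datum which is small enough in $BMO^{-1}$ generates a global mild solution $\vec v$ of
\[
\partial_t\vec v=\Delta\vec v-\mathbb{P}(\vec v\cdot\vec\nabla\vec v),\qquad\mathrm{div}\,\vec v=0,
\]
with $\sup_{t>0}\sqrt t\,\|\vec v(t,\cdot)\|_\infty<+\infty$. For large $M$, this applies to the datum $\vec u$. The time-independent field $\vec u$ solves the same Cauchy problem, with the non-linear term understood as in Definition \ref{adm}. The two solutions differ, since $\vec v(t,\cdot)$ tends to $0$ as $t\to+\infty$ while $\vec u\neq0$.

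\end{document}
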